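# A short proof of the stability of branching multiplicities for orthogonal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi proved that, for real forms of $(O(n+1,\mathbb C),O(n,\mathbb C))$, branching multiplicities in a reduced coherent family are constant on each interleaving region. His proof rests on an explicit scalar identity for symmetry breaking operators. We give a short proof that does not need this identity. The idea is that an eigenvector of a matrix whose first coordinate vanishes is also an eigenvector of the complementary block. We then give a separate short proof of the scalar identity.

## 1. Statements and previous work

### Setting

We follow [K1]. Let $n\ge1$, $r=\lfloor (n+1)/2\rfloor$ and $s=\lfloor n/2\rfloor$. Let $G\supset G'$ be a real form of $O(n+1,\mathbb C)\supset O(n,\mathbb C)$, or a finite covering of one, with complexified Lie algebras $\mathfrak g\supset\mathfrak g'$. The standard representation $F=\mathbb C^{n+1}$ has an orthonormal basis $f_0,\dots,f_n$, and $G'$ fixes $f_0$. Standard bilinear forms are written $\langle\ ,\ \rangle$.

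Let $\mathcal M(G)$ be the category of smooth admissible Fréchet representations of finite length and moderate growth. For $\Pi\in\mathcal M(G)$ and $\pi\in\mathcal M(G')$, let $[\Pi:\pi]$ be the dimension of the space of continuous $G'$-maps $\Pi\to\pi$.

Put $\mathfrak Z_m=U(\mathfrak o(m,\mathbb C))^{O(m,\mathbb C)}$. The Harish-Chandra isomorphism identifies $\mathfrak Z_m$ with the polynomials on $\mathbb C^{\lfloor m/2\rfloor}$ invariant under signed permutations. Let $\chi_\lambda$ be evaluation at $\lambda$. A module *has infinitesimal character* $\lambda$ if $\mathfrak Z_m$ acts on it by $\chi_\lambda$. In $\mathcal M(G)$, the projection onto the generalized $\chi_\lambda$-eigenspace is a continuous $G$-map, denoted $\operatorname{pr}_\lambda$.

Let $\Delta\subset\mathbb C^r$ be the root system of type $B_r$, consisting of $\pm e_i$ and $\pm e_i\pm e_j$ with $i\neq j$. Let $\xi\in\mathbb C^r$ be *nonsingular*, that is, orthogonal to no root. Define

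$$\Lambda(\xi)=\{\lambda\in\xi+\mathbb Z^r:\ \langle\lambda,\alpha\rangle>0\text{ for all }\alpha\in\Delta\text{ with }\langle\xi,\alpha^\vee\rangle\in\mathbb Z_{>0}\}.$$

A *reduced coherent family* consists of representations $\Pi_\lambda\in\mathcal M(G)$, for $\lambda\in\Lambda(\xi)$, such that $\Pi_\lambda$ has infinitesimal character $\lambda$ and

$$\operatorname{pr}_\mu(\Pi_\lambda\otimes F)\simeq\Pi_\mu\qquad\text{whenever }\lambda,\mu\in\Lambda(\xi)\text{ and }\mu-\lambda=\pm e_i .$$

For $\nu\in\mathbb C^s$, the *interleaving region* $\mathcal D(\xi,\nu)$ is the set of $\lambda\in\Lambda(\xi)$ such that $\lambda_i+\delta\nu_j$ and $\xi_i+\delta\nu_j$ have the same sign whenever they lie in $\mathbb Z+\frac12$. Here $1\le i\le r$, $1\le j\le s$ and $\delta=\pm1$.

### Results

**Theorem A (stability).** *Let $(\Pi_\lambda)_{\lambda\in\Lambda(\xi)}$ be a reduced coherent family, and let $\pi\in\mathcal M(G')$ have infinitesimal character $\nu$. Then $[\Pi_\lambda:\pi]$ is constant for $\lambda\in\mathcal D(\xi,\nu)$.*

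This is the main theorem of Kobayashi [K1, Theorem 3.1]. It is stated there with the further hypothesis that $(\xi,\nu)$ is "away from fences", which we do not need.

Define monic polynomials of degrees $n+1$ and $n$ by

$$p_\lambda(z)=(z+\tfrac12)^{n+1-2r}\prod_{i=1}^r(z^2-\lambda_i^2),\qquad q_\nu(z)=z^{n-2s}\prod_{j=1}^s\bigl((z+\tfrac12)^2-\nu_j^2\bigr).$$

For an operator $K$ on $\Pi\otimes F$, let $K_{00}u\in\Pi$ be the $f_0$-component of $K(u\otimes f_0)$.

**Theorem B (scalar identity).** *Let $\Pi\in\mathcal M(G)$ and $\pi\in\mathcal M(G')$ have infinitesimal characters $\lambda$ and $\nu$, and let $T:\Pi\to\pi$ be a continuous $G'$-map. Let $\varepsilon=\pm1$. If $x=\varepsilon\lambda_i$ is a simple root of $p_\lambda$, then*

$$T\circ(\operatorname{pr}_{\lambda+\varepsilon e_i})_{00}=\frac{q_\nu(x)}{p_\lambda'(x)}\,T .$$

The numerator and denominator are the polynomials $g_{i,\varepsilon}(\lambda,\nu)$ and $\varphi_{i,\varepsilon}(\lambda)$ of [K1]. The root $x$ is simple if $\lambda$ is nonsingular and, for even $n$, $2\lambda_i+\varepsilon\ne0$. So Theorem B contains [K1, Theorems 3.2–3.4]. It does not need their assumption that the primary component is a genuine eigenspace.

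### Previous work

To my knowledge, [K1] contains the only previous proof of Theorem A for general $n$. It deduces Theorem A from Theorem B, whose proof occupies Sections 4–7 of that paper and uses:

- Cooper's theorem on the structure of $U(\mathfrak g)^{\mathfrak g'}$, extended to the disconnected group;
- recursively constructed $G'$-invariant elements of $U(\mathfrak g)$, with degree estimates;
- the compact branching law and Zariski density, to locate the zeros of the scalar;
- computations in particular representations, to fix the remaining constants.

Analogous results for general linear groups are due to Harris, Kobayashi and Speh [HKS, KS]. The $\mathfrak{sl}_2$ case is explained in [K2]. The reduction to unit steps in the parameter lattice, which we also use, comes from [KS, K1].

### What is new

The contribution is the proof of Theorem A in Section 3, which uses neither Theorem B nor any of the four steps above. Kobayashi extends an operator from $\Pi$ to $\Pi\otimes F$ and computes a scalar to show that it survives on a given summand. We start with an operator on the summand and restrict it to $\Pi\otimes f_0$. Comparing eigenvalues shows that this restriction is injective, so there is no scalar to compute. Section 4 proves Theorem B, also without those four steps.

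Our tool is the classical characteristic identity of a single orthogonal Lie algebra [BG, Kos, OCC], whose short proof we include. Comparing the characteristic identities of an algebra and a subalgebra through a block decomposition is Gould's method for computing reduced Wigner coefficients of finite-dimensional representations; see [Go, GI]. The remark about eigenvectors is familiar from Cauchy's interlacing theorem.

## 2. The characteristic identity

In $\mathfrak o(m,\mathbb C)$ put $X_{ab}=E_{ab}-E_{ba}$. The Casimir element $c=-\sum_{a<b}X_{ab}^2\in\mathfrak Z_m$ satisfies $\chi_\lambda(c)=\langle\lambda,\lambda\rangle-\langle\rho,\rho\rangle$, where $\rho$ is the half-sum of positive roots. It acts on $\mathbb C^m$ by $m-1$.

Consider the $m\times m$ matrix over the enveloping algebra

$$A=A^{(m)}=\Bigl(\tfrac{m-2}{2}\,\delta_{ab}-X_{ab}\Bigr)_{a,b}.$$

For any module $M$, it acts on $M\otimes\mathbb C^m$, viewed as columns with entries in $M$. Since $\sum_{a<b}X_{ab}\otimes X_{ab}$ acts as $\frac{m-2}2-A$, the Leibniz rule gives

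$$c|_{M\otimes\mathbb C^m}=c\otimes1+1+2A. \tag{1}$$

In particular, $A$ commutes with the diagonal action of $\mathfrak o(m,\mathbb C)$.

The weights $\tau$ of $\mathbb C^m$ are the $\pm e_i$, together with $0$ if $m$ is odd. If $M$ has infinitesimal character $\lambda$, then (1) gives, on $M\otimes\mathbb C^m$,

$$\tfrac12\bigl(c-\chi_{\lambda+\tau}(c)\bigr)=A-x_\tau,\qquad\text{where }x_{\pm e_i}=\pm\lambda_i,\quad x_0=-\tfrac12. \tag{2}$$

The product $\prod_\tau(z-x_\tau)$ is invariant under signed permutations of $\lambda$. It is therefore the image under $\chi_\lambda$ of a monic polynomial $P_m(z)\in\mathfrak Z_m[z]$ that does not depend on $\lambda$.

**Lemma 1 (classical).** $P_m(A)=0$.

*Proof.* Let $M$ be a finite-dimensional irreducible module, of highest weight $\lambda-\rho$. Then $M\otimes\mathbb C^m$ is a direct sum of irreducible modules with highest weights of the form $\lambda-\rho+\tau$. By (2), $A$ acts on such a summand by $x_\tau$. So the entries of $P_m(A)$ annihilate $M$.

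An element of the enveloping algebra that annihilates every such $M$ is zero. For $m\ge3$ this is Harish-Chandra's theorem [Di, 2.5.7] together with complete reducibility. For the abelian cases $m\le2$ it is clear. ∎

## 3. Proof of Theorem A

From now on $A=A^{(n+1)}$. With respect to the $\mathfrak g'$-stable decomposition $F=\mathbb Cf_0\oplus\mathbb C^n$, write

$$A=\begin{pmatrix}\kappa&v\\ w&D\end{pmatrix},\qquad \kappa=\tfrac{n-1}2,\qquad D=(\kappa\delta_{ab}-X_{ab})_{1\le a,b\le n}=A^{(n)}+\tfrac12 .$$

Put $Q(z)=(-1)^nP_n(-z-\frac12)=\sum_kQ_kz^k\in\mathfrak Z_n[z]$. Its image under $\chi_\nu$ is $q_\nu$, and Lemma 1 says that $Q(-D)=0$.

**Lemma 2.** *Let $M,N$ be $\mathfrak g'$-modules and $S:M\otimes\mathbb C^n\to N$ a $\mathfrak g'$-map. Then $\sum_kQ_k\,S\,D^k=0$.*

*Proof.* Put $S_au=S(u\otimes f_a)$, so that $S$ is the row $(S_1,\dots,S_n)$. Let $S^t:M\to N\otimes\mathbb C^n$ be the column with the same entries.

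For $a\ne b$ we have $X_{ab}f_a=-f_b$, so equivariance gives $S_aX_{ab}=X_{ab}S_a+S_b$. Summing over the $n-1=2\kappa$ indices $a\neq b$, we get

$$(SD)_b=\kappa S_b-\sum_aS_aX_{ab}=-\kappa S_b+\sum_aX_{ba}S_a .$$

That is, $(SD)^t=-DS^t$. By (1), $SD$ is again a $\mathfrak g'$-map, so iteration gives $(SD^k)^t=(-D)^kS^t$. Hence

$$\Bigl(\sum_kQ_kSD^k\Bigr)^t=Q(-D)\,S^t=0.\qquad∎$$

**Proposition 3.** *Let $M$ and $L$ be $\mathfrak g$-modules with infinitesimal characters $\lambda$ and $\lambda+\varepsilon e_i$, and let $\theta:M\otimes F\to L$ be a surjective $\mathfrak g$-map. Let $N$ be a $\mathfrak g'$-module with infinitesimal character $\nu$. If $q_\nu(\varepsilon\lambda_i)\ne0$, then composition with $u\mapsto\theta(u\otimes f_0)$ is an injection*

$$\operatorname{Hom}_{\mathfrak g'}(L,N)\hookrightarrow\operatorname{Hom}_{\mathfrak g'}(M,N).$$

*Proof.* Put $x=\varepsilon\lambda_i$. By (2), $\theta A=x\theta$. Suppose that $T$ lies in the kernel. Then $T\theta$ has block form $(0,S)$, for a $\mathfrak g'$-map $S:M\otimes\mathbb C^n\to N$. The equation $(0,S)A=x(0,S)$ gives $SD=xS$. Lemma 2 now reads $q_\nu(x)S=0$. Thus $S=0$, and $T=0$ because $\theta$ is surjective. ∎

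**Proof of Theorem A.** Write $\mathcal D=\mathcal D(\xi,\nu)$.

*Step 1: neighbouring points have the same multiplicity.* Let $\lambda$ and $\mu=\lambda+\varepsilon e_i$ lie in $\mathcal D$. Up to sign, each linear factor of $q_\nu(\varepsilon\lambda_i)$ is either $\lambda_i$ or $\lambda_i+\frac\varepsilon2+\delta\nu_j$. Neither can vanish:

- If $\lambda_i=0$, then $\xi_i$ is a nonzero integer, and the root $\operatorname{sgn}(\xi_i)e_i$ shows that $\lambda\notin\Lambda(\xi)$.
- If $\lambda_i+\frac\varepsilon2+\delta\nu_j=0$, then $\lambda_i+\delta\nu_j=-\frac\varepsilon2$ and $\mu_i+\delta\nu_j=\frac\varepsilon2$ have opposite signs. So $\lambda$ and $\mu$ cannot both lie in $\mathcal D$.

Apply Proposition 3 to the projection $\theta:\Pi_\lambda\otimes F\to\operatorname{pr}_\mu(\Pi_\lambda\otimes F)\simeq\Pi_\mu$, with $N=\pi$. The map $u\mapsto\theta(u\otimes f_0)$ is continuous and $G'$-equivariant. So the injection takes continuous $G'$-maps to continuous $G'$-maps, and $[\Pi_\mu:\pi]\le[\Pi_\lambda:\pi]$. Exchanging $\lambda$ and $\mu$ gives equality.

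*Step 2: $\mathcal D$ is connected by unit steps.* Let $\lambda\in\mathcal D$ with $\lambda\ne\xi$, and put $\mathcal E=\{\pm e_1,\dots,\pm e_r\}$. Among the $e\in\mathcal E$ with $\langle\xi-\lambda,e\rangle>0$, choose one that maximizes $\operatorname{Re}\langle\lambda,e\rangle$. We claim that $\lambda+e\in\mathcal D$.

Each coordinate of $\lambda+e$ lies on the segment between the corresponding coordinates of $\lambda$ and $\xi$. So $\lambda+e$ satisfies every defining condition of $\mathcal D$ that involves a single coordinate.

The remaining conditions say that $\langle\,\cdot\,,\alpha\rangle$ is a positive integer for certain long roots $\alpha$. Such a condition can fail at $\lambda+e$ only if $\alpha=e'-e$ with $e'\in\mathcal E$, and $\langle\lambda,\alpha\rangle=1$. Since $\langle\xi,\alpha\rangle\ge1$, we would then have

$$\langle\xi-\lambda,e'\rangle\ge\langle\xi-\lambda,e\rangle>0\qquad\text{and}\qquad\langle\lambda,e'\rangle=\langle\lambda,e\rangle+1 .$$

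This contradicts the choice of $e$ and proves the claim.

By Step 1 and induction on $\sum_i|\xi_i-\lambda_i|$, we conclude that $[\Pi_\lambda:\pi]=[\Pi_\xi:\pi]$ for all $\lambda\in\mathcal D$. ∎

*Remark.* The proof of [K1, Lemma 3.7] allows an arbitrary step towards $\xi$, but a choice is needed. For $\xi=(2,1)$, the step from $(3,2)$ to $(2,2)$ leaves $\Lambda(\xi)$.

## 4. Proof of Theorem B

This section is not needed for Theorem A. Write $U=U(\mathfrak g)$ and $P=P_{n+1}$, so that the image of $P$ under $\chi_\lambda$ is $p_\lambda$. We work with formal Laurent series in $z^{-1}$ over $U$, with $z$ central. Put

$$R(z)=\bigl((z-A)^{-1}\bigr)_{00}=\sum_{k\ge0}a_kz^{-k-1},\qquad a_k=(A^k)_{00}\in U .$$

The following is a noncommutative form of Cramer's rule. Identities of this type are known from the quasideterminant factorization of Capelli-type determinants; see [Mo]. We give a direct proof.

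**Proposition 4.** $P(z)R(z)=Q(z)$.

*Proof.* Let $(R,y)$ be the top row of $(z-A)^{-1}$. Then $R(z-\kappa)-yw=1$ and $y(z-D)=Rv$. The series $R=z^{-1}+\cdots$ is invertible, and eliminating $y$ gives

$$R^{-1}=z-\kappa-v(z-D)^{-1}w. \tag{3}$$

Regard $U$ as a left module over itself. By (1), the block $v:U\otimes\mathbb C^n\to U$ of $A$ is a $\mathfrak g'$-map. Lemma 2 gives $\sum_kQ_kvD^k=0$. Hence

$$Q(z)\,v(z-D)^{-1}=\sum_kQ_k\,v\,(z^k-D^k)(z-D)^{-1}$$

is polynomial in $z$, of degree less than $n$. By (3), $\widetilde P:=QR^{-1}$ is a monic polynomial of degree $n+1$ over $U$. We must show that $\widetilde P=P$.

In the same way, $P(A)=0$ implies that $PR$ is a polynomial. So $(P-\widetilde P)R=PR-Q$ is a polynomial. Write $P-\widetilde P=\sum_{k=0}^nu_kz^k$. Taking the coefficient of $z^{-l-1}$ gives

$$\sum_{k=0}^nu_k\,a_{k+l}=0\qquad(l\ge0). \tag{4}$$

Suppose that some $u_k$ is nonzero. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}U$ is the ring of polynomial functions of a skew-symmetric matrix $Y$, where we let $X_{ab}$ correspond to $-Y_{ab}$. The element $a_k$ has degree at most $k$, and its class in $\operatorname{gr}_kU$ is $(Y^k)_{00}$.

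Let $d$ be the maximum of $k+\deg u_k$ over the nonzero $u_k$, and let $\sigma_k$ be the class of $u_k$ in $\operatorname{gr}_{d-k}U$. The $\sigma_k$ are not all zero. The part of (4) of degree $d+l$ is

$$\sum_{k=0}^n\sigma_k(Y)\,(Y^{k+l})_{00}=0 .$$

Since $\operatorname{gr}U$ is a domain, the determinant $H(Y)=\det\bigl((Y^{k+l})_{00}\bigr)_{0\le k,l\le n}$ vanishes identically.

On the other hand, $(Y^{k+l})_{00}=(-1)^k\langle Y^kf_0,Y^lf_0\rangle$, so

$$H(Y)=\pm\det(f_0,Yf_0,\dots,Y^nf_0)^2 .$$

For $Y=\sum_{a=1}^n(E_{a,a-1}-E_{a-1,a})$ the last matrix is unitriangular, so $H(Y)=\pm1$. This contradiction shows that $\widetilde P=P$. ∎

**Proof of Theorem B.** Put $x=\varepsilon\lambda_i$ and define the polynomials

$$h(z,t)=\frac{p_\lambda(z)-p_\lambda(t)}{z-t},\qquad \phi(t)=h(x,t)=\frac{p_\lambda(t)}{t-x}.$$

On $\Pi\otimes F$ we have $p_\lambda(A)=0$, so $P(z)(z-A)^{-1}$ acts as $h(z,A)$. Proposition 4 therefore gives the polynomial identity

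$$T\circ h(z,A)_{00}=T\circ Q(z)=q_\nu(z)\,T .$$

Setting $z=x$, we obtain

$$T\circ\phi(A)_{00}=q_\nu(x)\,T. \tag{5}$$

It remains to identify $\phi(A)$. We use Kostant's theorem [Kos]: if a module has infinitesimal character $\lambda$, then the generalized infinitesimal characters of its tensor product with $F$ are among the $\lambda+\tau$, with $\tau$ a weight of $F$. The theorem is usually stated for the full centre of $U$. It applies here because $\Pi$ has a finite filtration by $\mathfrak g$-submodules on whose successive quotients the full centre acts by characters, and these are given by signed permutations of $\lambda$.

By (2), $A-x_\tau$ is locally nilpotent on the primary component for $\lambda+\tau$. Since $x$ is a simple root, $x_\tau\ne x$ for $\tau\ne\varepsilon e_i$, and $\phi(x)=p'_\lambda(x)\ne0$. Now use $(A-x)\phi(A)=0$:

- On a component with $\tau\ne\varepsilon e_i$, the operator $A-x$ is invertible, so $\phi(A)=0$.
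- On the component with $\tau=\varepsilon e_i$, the operator $\phi(A)$ is invertible, so $A=x$ and $\phi(A)=p_\lambda'(x)$.

Thus $\phi(A)=p'_\lambda(x)\operatorname{pr}_{\lambda+\varepsilon e_i}$, and (5) gives the theorem. ∎

*Remark.* Equation (5) and the relation $(A-x)\phi(A)=0$ hold for every $\lambda$, whether or not $x$ is a simple root. Together they give

$$T\circ\bigl(\phi(A)^k\bigr)_{00}=p'_\lambda(x)^{k-1}q_\nu(x)\,T\qquad(k\ge1).$$

By (2), $\phi(A)$ is the operator $\phi_\lambda^{\lambda+\varepsilon e_i}$ of [K1]. So this also proves [K1, Theorem 4.1].
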